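\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\newcommand{\C}{\mathbf{C}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sect}[1]{\bigskip\bigskip\centerline{\bf\large #1}\bigskip}
\newcommand{\hd}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\medskip\noindent\emph{Proof.}\ }
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\bf\Large Real Algebraic Curves, Subharmonic Configurations\\[1ex]
and the Existence of Mother Bodies}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\centerline{\bf Abstract}
\begin{quote}
Every real algebraic curve $P(z,\bar z)=0$ is shown to be the contact set of
$|z|^2$ with a subharmonic minorant $V$ that solves
$P(z,\partial V/\partial z)=0$ almost everywhere. Consequently, every bounded
semi-algebraic plane domain has the same exterior potential as a positive
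measure on finitely many arcs and points, whose Cauchy transform is given by
branches of the Schwarz function. This measure is a mother body when the domain
is bounded by an oval of a generic curve of any degree, and when its exterior
is a quadrature domain. If the support is also required not to separate the
plane, then existence and uniqueness both fail, already for convex domains.
The construction uses the eigenvectors of Hermitian matrices attached to $P$.
\end{quote}

\sect{Introduction}

\noindent
Write $\partial=\partial/\partial z$. The potential and the Cauchy transform of
a compactly supported measure $\mu$ in $\C$ are
\[
U_\mu(z)=\int\log|z-\zeta|^2\,d\mu(\zeta),\qquad
\hat\mu(z)=\partial U_\mu(z)=\int\frac{d\mu(\zeta)}{z-\zeta},
\]
so that $\Delta U_\mu=4\pi\mu$. By a \emph{finite graph} we mean a finite union
of points and of compact arcs that are real analytic away from their endpoints.
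Let $\Omega$ be a bounded open set and let $\sigma$ be area measure on $\Omega$
divided by $\pi$. A positive measure $\mu$ on $\overline\Omega$ is a
\emph{mother body} of $\Omega$ if
\begin{itemize}
\item[(M1)] $U_\mu\le U_\sigma$, with equality outside $\overline\Omega$;
\item[(M2)] $\supp\mu$ is a finite graph;
\item[(M3)] in each component of $\C\setminus\supp\mu$, the function $\hat\mu$
is a branch of the analytic continuation of the germ of $\hat\sigma$ at
infinity.
\end{itemize}
Condition (M1) is taken from Gustafsson \cite{G}, and (M2), (M3) are the
definition of B\o gvad and Shapiro \cite{BS}. When the boundary is analytic,
(M1) and (M2) can be met by sweeping the mass onto a fine grid. The difficulty
lies in (M3).

\medskip
\noindent
Bj\"ork, Borcea and B\o gvad \cite{BBB} proved that if a positive measure lives
on a compact null set and has an algebraic Cauchy transform, then its support
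is a finite graph. Their theorem presupposes the measure, and the first open
problem in \cite[\S5]{BBB} concerns existence. For solid bodies the existence
problem goes back to Zidarov's work in gravimetry \cite{Z}. It has been solved
for convex polyhedra \cite{G}, for polygons \cite{GS}, and for particular
families of curves, notably the droplets of the normal matrix model with a cubic
potential \cite{BK,BSi}. A procedure for finding admissible cuts in algebraic
domains is described in \cite{SSS}. B\o gvad and Shapiro \cite{BS} observed that
no general existence theorem was available, and gave one for a class of balanced
equations. Shapiro \cite{Sh} has recently found a variational obstruction and
further classes of examples.

\medskip
\noindent
This paper treats all algebraic curves at once. Call an entire function
$P(z,w)$ \emph{real} if $P(z,\bar z)$ is real-valued, and put
$Z=\{z: P(z,\bar z)=0\}$. The roots $w=S(z)$ of $P(z,w)=0$ are the branches of
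the Schwarz function of $Z$. Our main result is the following.

\hd{Theorem 1.} \emph{Let $P\not\equiv0$ be a real entire function with
$Z\neq\emptyset$. There exist subharmonic functions $V$ in $\C$ such that
\[
V\le|z|^2,\qquad P(z,\partial V)=0\ \text{ almost everywhere},\tag{*}
\]
and there is a largest one. The largest one equals $|z|^2$ exactly on $Z$, and
$\supp\Delta V$ is a null set. If $P$ is a polynomial, then $\supp\Delta V$ is
locally a finite graph.}

\medskip
\noindent
For a union of lines, $|z|^2-2\operatorname{dist}(z,Z)^2$ solves (*), and its
Laplacian lives on the medial axis. Theorem 1 supplies a potential-theoretic
medial axis for an arbitrary real algebraic curve. No assumption is made on the
degree, the genus or the singularities.

\hd{Theorem 2.} \emph{Let $\Omega$ be a bounded open semi-algebraic set, let $P$
be a square-free real polynomial with $\partial\Omega\subset Z$, and let $V$ be
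the largest solution of (*). Then $\mu=\frac1{4\pi}\Delta V|_\Omega$ satisfies
(M1) and (M2). Its support meets $\partial\Omega$ only at singular points of the
curve, and
\[
P(z,\hat\mu(z)-g(z))=0,\qquad z\in\Omega\setminus\supp\mu,
\]
where $g=\hat\sigma-\bar z$ is holomorphic in $\Omega$.}

\medskip
\noindent
Across a regular boundary arc, $\hat\sigma$ continues inwards as $g+S$. Theorem 2
says that this continuation can always be completed in $\Omega$, using only
branches of $S$ and only cuts that carry positive mass. In the following two
cases all these branches are continuations of the germ at infinity.

\hd{Theorem 3.} \emph{The measure $\mu$ is a mother body of $\Omega$ in each of
the following cases.}
\begin{itemize}
\item[(a)] \emph{$\Omega$ is the interior of an oval of a nonsingular real
projective curve $P=0$ of degree at least three, and over each finite critical
value of $z$ the curve has just one critical point, which is simple. These
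conditions hold for a generic curve of each such degree.}
\item[(b)] \emph{$\partial\Omega$ consists of finitely many disjoint analytic
Jordan curves, the exterior $\widehat\C\setminus\overline\Omega$ is connected,
and the Schwarz function extends meromorphically to it. Here $P$ can be taken
irreducible, and $\hat\mu$ then satisfies an irreducible algebraic equation
almost everywhere in $\C$.}
\end{itemize}

\medskip
\noindent
Case (b) says that the exterior is a quadrature domain. It includes ellipses
and all smooth droplets bounded by curves
$\{rt+a_0+\dots+a_kt^{-k}:|t|=1\}$, which arise in the normal matrix model with
a polynomial potential of any degree. After normalization the measures in (b)
belong to the class $\mathfrak M^+_{\rm alg}$ of \cite{BBB}. Theorem 2.7 below
gives more probability measures with algebraic Cauchy transform.

\medskip
\noindent
In \cite{G,GS,BSi} the support is further required not to separate the plane,
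and this is proved for the domains treated there. Our measure need not have this
property. The last theorem shows that no general result can have it, even when
the Schwarz function has no poles in the domain.

\hd{Theorem 4.} \emph{There are bounded convex semi-algebraic domains $\Omega_0$
and $\Omega_2$, inside which all continuations of the Schwarz functions of the
sides are bounded, with the following properties. No positive measure carried by
a compact null subset of $\overline\Omega_0$ with connected complement has the
exterior Cauchy transform of $\Omega_0$. The domain $\Omega_2$ has two different
mother bodies whose supports have connected complement.}

\medskip
\noindent
The arcs of a mother body are level curves of $\re\int(S_i-S_j)\,dz$, and the
constructions in \cite{BK,BSi} trace these curves globally. We do not trace
them. We replace $w$ by $n^{-1}d/dz$ and use the reality of $P$, which makes the
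resulting operator symmetric in Bargmann's space \cite{Ba}. The spectral theorem
then gives, for each point of $Z$, a solution of (*) that touches $|z|^2$ at that
point, and $V$ is the upper envelope of these solutions. The passage from
eigenpolynomials to an equation for a Cauchy transform is due to Bergkvist and
Rullg\aa rd \cite{BR}, and was used for mother bodies in \cite{BS}. That zeros of
Bargmann eigenfunctions gather on curves was observed by Leboeuf and Voros
\cite{LV}.

Section 1 contains the local regularity theory. Theorem 1 is proved in \S2,
Theorems 2 and 3 in \S3, and Theorem 4 in \S4. Some open problems are listed in
\S5.

\sect{1. A Key Lemma}

\noindent
We write $D(a,r)$ for an open disk. The following compactness property
\cite[Theorems 3.2.12 and 3.2.13]{H} is used throughout.

\medskip
\noindent
(C) \emph{If subharmonic functions $V_n$ in a domain are locally uniformly bounded
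above, and are bounded below at one point, then a subsequence converges in
$L^1_{\rm loc}$ to a subharmonic function $V$. Along it
$\partial V_n\to\partial V$ in $L^1_{\rm loc}$, and $V\ge\limsup V_n$ at every
point.}

\medskip
\noindent
The results of \cite{BBB} assume that the Laplacian lives on a null set. We
obtain this from an iteration of De Giorgi type.

\hd{1.1. Lemma.} \emph{There is an absolute constant $\epsilon_0>0$ with the
following property. Let $v$ be subharmonic in $D(z_0,r)$ and let $\kappa>0$.
Suppose that almost everywhere either $\partial v=0$ or $|\partial v|\ge\kappa$,
and that the mean of $|\partial v|$ over $D(z_0,r)$ is at most
$\epsilon_0\kappa$. Then $v$ is constant in $D(z_0,r/2)$.}

\pf We may take $\kappa=1$. For a disk $D(a,\rho)\subset D(z_0,r)$ let
$m(a,\rho)$ be the mean of $|\partial v|$ over it. Choose
$\chi\in C_0^\infty(D(a,\rho))$ with $0\le\chi\le1$, $\chi=1$ on $D(a,\rho/2)$ and
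$|\nabla\chi|\le C/\rho$. The measure $\bar\partial\partial v$ is positive, and
\[
\int\chi\,d(\bar\partial\partial v)=-\int\bar\partial\chi\cdot\partial v
\le C\rho\,m(a,\rho).
\]
Hence $\bar\partial(\chi\,\partial v)$ is a measure of total variation at most
$C\rho\,m(a,\rho)$. Its convolution with $1/\pi z$ is $\chi\,\partial v$, so
Minkowski's inequality gives
$\|\chi\,\partial v\|_{L^{3/2}}\le C\rho^{4/3}m(a,\rho)$. By hypothesis
$|\partial v|\le|\partial v|^{3/2}$ almost everywhere. Therefore
\[
m(a,\rho/2)\le C_1\,m(a,\rho)^{3/2}
\]
with an absolute constant $C_1$. Choose $\epsilon_0$ so that
$C_1\sqrt{4\epsilon_0}\le1/2$. If $a\in D(z_0,r/2)$, then
$m(a,r/2)\le4\epsilon_0$, and induction gives $m(a,2^{-j}r)\to0$. By Lebesgue's
differentiation theorem, $\partial v=0$ almost everywhere in $D(z_0,r/2)$.\done

\noindent
In the rest of this section $P\not\equiv0$ is entire, and $V$ is a subharmonic
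function in $\C$ with $P(z,\partial V)=0$ almost everywhere. A zero $(z_0,w_0)$
of $P$ is called \emph{ordinary} if the zero set of $P$ near it is the graph of
a holomorphic function $S(z)$.

\hd{1.2. Proposition.} \emph{Suppose that the mean of $|\partial V-w_0|$ over
$D(z_0,r)$ tends to zero with $r$. Then $P(z_0,w_0)=0$, and if this zero is
ordinary, then $V$ is harmonic near $z_0$. Moreover, $\supp\Delta V$ is a null
set.}

\pf The first claim follows from the continuity of $P$. If the zero is ordinary,
there is $\kappa>0$ such that, for $z$ near $z_0$, every root $w\neq S(z)$ of
$P(z,\cdot)$ satisfies $|w-S(z)|\ge\kappa$. Take a harmonic $H$ with
$\partial H=S$ and apply Lemma 1.1 to $V-H$ in a small disk. Finally, the zeros
of $P$ that are not ordinary lie over a countable set of values of $z$, and
almost every $z_0$ is a Lebesgue point of $\partial V$.\done

\hd{1.3. Lemma.} \emph{Suppose that $V\le|z|^2$ and $V(p)=|p|^2$. Then
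$P(p,\bar p)=0$. If in addition $P_w(p,\bar p)\ne0$, then $V$ is harmonic near
$p$.}

\pf The subharmonic functions
$v_r(\zeta)=r^{-1}(V(p+r\zeta)-|p|^2)-2\re(\bar p\zeta)$ vanish at $0$ and are at
most $r|\zeta|^2$. By (C) and the maximum principle, their only limit as $r\to0$
is zero. Thus $\partial v_r\to0$ in $L^1_{\rm loc}$, and Proposition 1.2 applies
with $(z_0,w_0)=(p,\bar p)$.\done

\noindent
We now use the structure theorem \cite[Theorem 2 and \S4.7]{BBB}, in the form
recalled in \cite[\S1]{BS}: \emph{if a positive measure has compact support of
area zero, and its Cauchy transform satisfies a non-trivial polynomial equation
outside the support, then the support is a finite graph.} It enters only in the
assertions that a support is a finite graph.

\hd{1.4. Proposition.} \emph{If $P$ is a polynomial and $V\le|z|^2$, then in any
disk $\supp\Delta V$ coincides with a finite graph.}

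\pf Take $R$ large, with no zero on $|z|=R$ of the leading coefficient of $P$ in
$w$. Near that circle $\partial V$ is bounded, and hence so is $V$. Put
$L=A\log|z/R|^2-B$. Choose $B$ so that $L<V$ on $|z|=R$, and then $A>0$ so that
$L>|z|^2$ on $|z|=2R$. Let $W$ equal $V$ in $|z|\le R$, equal $\max(V,L)$ in
$R\le|z|\le2R$, and equal $L$ outside. Then $W$ is subharmonic, and $\partial W$
is the Cauchy transform of the compactly supported measure $\Delta W/4\pi$. It
solves $P(z,w)(zw-A)=0$ almost everywhere. By Proposition 1.2 the support is a
null set, and the structure theorem applies.\done

\sect{2. Subharmonic Solutions: Proof of Theorem 1}

\noindent
Let $\mathcal V$ be the set of subharmonic solutions of (*), the constant
$-\infty$ being excluded.

\hd{2.1. Lemma.} \emph{If $\mathcal V$ is non-empty, it has a largest element.}

\pf Subharmonic functions belong to $W^{1,1}_{\rm loc}$, so the gradient of
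$\max(V_1,V_2)$ agrees almost everywhere with that of $V_1$ or that of $V_2$.
Thus $\mathcal V$ is closed under finite maxima. By (C) it is closed under
limits in $L^1_{\rm loc}$, since a subsequence of the gradients converges almost
everywhere. By Choquet's lemma, the upper semi-continuous regularization of
$\sup\mathcal V$ is the limit in $L^1_{\rm loc}$ of an increasing sequence in
$\mathcal V$.\done

\noindent
In view of Lemma 2.1 and \S1, Theorem 1 reduces to the following statement.

\hd{2.2. Proposition.} \emph{For every $p\in Z$ there is $V\in\mathcal V$ with
$V(p)=|p|^2$.}

\medskip
\noindent
We may assume $p=0$. Indeed, $P(z+p,w+\bar p)$ is again real, and a solution
$V_0$ for it gives the solution $V_0(z-p)+2\re(\bar pz)-|p|^2$ for $P$. We first
treat a polynomial of total degree $d$,
\[
P(z,w)=\sum p_{jk}z^jw^k,\qquad p_{kj}=\overline{p_{jk}},\qquad p_{00}=0 .
\]

\hd{2.3. A Hermitian matrix.} For an integer $n\ge1$, give $\C[z]$ the inner
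product in which the monomials are orthogonal and $\|z^j\|^2=j!\,n^{-j}$. Then
$\langle\psi,1\rangle=\psi(0)$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
|\psi(z)|^2\le\|\psi\|^2e^{n|z|^2}.
\end{equation}
The operator $X=n^{-1}d/dz$ is adjoint to multiplication by $z$. The adjoint of
$z^jX^k$ is therefore $z^kX^j$, and
\[
T=\sum p_{jk}z^jX^k
\]
is symmetric. This is the only place where the reality of $P$ is needed.

\hd{2.4. Lemma.} \emph{For all large $n$ there are polynomials $\psi_n,r_n$ and
real numbers $E_n\to0$ such that
\[
T\psi_n=E_n\psi_n+r_n,\qquad\|\psi_n\|=1,\qquad
|\psi_n(0)|^2\ge\frac1{2(n^2+1)} .
\]
On each compact set, $|r_n|\le e^{-n^2}$ for large $n$.}

\pf Put $N=n^2$ and let $\Pi$ be the orthogonal projection onto the polynomials
of degree at most $N$. On this space $\Pi T$ is Hermitian. Let
$\phi_0,\dots,\phi_N$ be an orthonormal basis of eigenvectors, with eigenvalues
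$\lambda_0,\dots,\lambda_N$. Since $p_{00}=0$, we have
$T1=\sum_{j\ge1}p_{j0}z^j$, so $\|T1\|^2\le C/n$ with $C>0$ independent of $n$.
Expanding the polynomial $1$ in the basis gives
\[
\sum_\nu|\phi_\nu(0)|^2=1,\qquad\sum_\nu\lambda_\nu^2|\phi_\nu(0)|^2\le C/n .
\]
The indices with $\lambda_\nu^2\le2C/n$ thus contribute at least $1/2$ to the
first sum, and one of them contributes at least $1/(2(N+1))$. Let $\psi_n$ and
$E_n$ be the corresponding eigenvector and eigenvalue.

The remainder $r_n=(1-\Pi)T\psi_n$ contains only the monomials
$z^{N+1},\dots,z^{N+d}$. On polynomials of degree at most $N+d$, both $z$ and $X$
have norm $O(\sqrt n)$, so $\|r_n\|=O(n^{d/2})$. For $|z|\le R$ and $n\ge eR^2$,
the inequality $j!\ge(j/e)^j$ gives
\[
|r_n(z)|^2\le\|r_n\|^2\sum_{j=N+1}^{N+d}\frac{(nR^2)^j}{j!}
\le C'n^d\Bigl(\frac{eR^2}{n}\Bigr)^{n^2}.
\]
This is less than $e^{-2n^2}$ for large $n$.\done

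\noindent
The next lemma is a version of the argument in \cite{BR}.

\hd{2.5. Lemma.} \emph{Let $\psi_n$ be polynomials such that
$V_n=n^{-1}\log|\psi_n|^2$ converges in $L^1_{\rm loc}(\C)$, along some sequence
of integers $n$, to a subharmonic function $V$. Then for every $k$,
$X^k\psi_n/\psi_n\to(\partial V)^k$ locally in measure.}

\pf Fix $R$. The measures $\Delta V_n$ converge weakly, so $\psi_n$ has $O(n)$
zeros $a$ in $D(0,3R)$. In that disk $V_n-n^{-1}\sum_a\log|z-a|^2$ is harmonic
and bounded in $L^1$. Hence
\[
L_n:=\frac{\psi_n'}{n\psi_n}=\partial V_n=\frac1n\sum_a\frac1{z-a}+g_n,
\]
where the $g_n$ are holomorphic and uniformly bounded in $D(0,2R)$. For $j\ge1$
and $|z|<R$ this gives
\[
|X^jL_n|\le j!\sum_a|n(z-a)|^{-j-1}+O(n^{-j})
\le j!\Bigl(\sum_a|n(z-a)|^{-3/2}\Bigr)^{2(j+1)/3}+O(n^{-j}).
\]
The integral of the last sum over $D(0,R)$ is $O(n^{-1/2})$. So $X^jL_n\to0$ in
measure for $j\ge1$, while $L_n\to\partial V$ in measure by (C). By induction on
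$k$, the quotient $X^k\psi_n/\psi_n$ is a polynomial in
$L_n,XL_n,\dots,X^{k-1}L_n$ with coefficients independent of $n$. It reduces to
$L_n^k$ when the other arguments vanish.\done

\hd{2.6. Completion of the proof.} Take $\psi_n$ from Lemma 2.4 and put
$V_n=n^{-1}\log|\psi_n|^2$. By (\ref{cs}) we have $V_n\le|z|^2$, and
$V_n(0)\to0$. By (C) a subsequence converges to a subharmonic function
$V\le|z|^2$ with $V(0)=0$. Now
\[
\sum p_{jk}z^j\,\frac{X^k\psi_n}{\psi_n}=E_n+\frac{r_n}{\psi_n}.
\]
The left side tends to $P(z,\partial V)$ locally in measure, by Lemma 2.5. On a
compact set $|r_n/\psi_n|\le\exp(-n^2-nV_n/2)$, so the right side tends to zero
locally in measure. Thus $V\in\mathcal V$.

Now let $P$ be entire. Its Taylor polynomials $P_d$ at the origin are real and
vanish there. For large $d$ let $V_d$ be the solution just constructed for $P_d$,
so that $V_d(0)=0$. By (C), a subsequence converges to a subharmonic
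$V\le|z|^2$ with $V(0)=0$, and the gradients converge almost everywhere. Since
$P_d\to P$ locally uniformly, $V\in\mathcal V$. This proves Proposition 2.2 and
Theorem 1.\done

\noindent
With the spherical potential $\log(1+|z|^2)$ in place of $|z|^2$, the same
argument produces probability measures. Their supports need not be compact.

\hd{2.7. Theorem.} \emph{Let $P=\sum_{j,k\le d}p_{jk}z^jw^k$ be a real polynomial
of degree $d$ in $w$ with unbounded zero set $Z$, and put
$\widetilde P(z,y)=\sum p_{jk}z^jy^k(1-zy)^{d-k}$. There is a probability measure
$\mu$ in $\C$ with $\widetilde P(z,\hat\mu)=0$ almost everywhere.}

\pf On polynomials of degree at most $n$, make the monomials orthogonal with
$\|z^j\|^2=\binom nj^{-1}$. Then $|\psi(z)|^2\le\|\psi\|^2(1+|z|^2)^n$. The
operators $X$, $Y=zX$ and $X^*=z(1-Y)$ have norm at most one, and $Y=Y^*$. Hence
\[
T=\sum_{j\ge k}p_{jk}(X^*)^{j-k}Y^k(1-Y)^{d-j}
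+\sum_{j<k}p_{jk}Y^j(1-Y)^{d-k}X^{k-j}
\]
is Hermitian. When the powers of $X$ are moved to the right, $T$ becomes
$\widetilde P(z,X)$ plus a differential operator in $X$ with coefficients
$O(1/n)$.

Let $p\in Z\setminus\{0\}$, $\tau=|p|^2/(1+|p|^2)$ and
$\phi=(1+|p|^2)^{-n/2}(1+\bar pz)^n$. This is a unit vector with
$\langle\psi,\phi\rangle=(1+|p|^2)^{-n/2}\psi(p)$. By the formula for the variance
of the binomial law, $\|(Y-\tau)\phi\|^2=\tau(1-\tau)/n$. Also
$X\phi=\bar p(1-Y)\phi$ and $X^*\phi=Y\phi/\bar p$. So, up to an error of norm
$O(n^{-1/2})$, the vector $T\phi$ equals $(1+|p|^2)^{-d}P(p,\bar p)\phi=0$.

As in Lemma 2.4, $T$ has a unit eigenvector $\psi_n$ whose eigenvalue tends to
zero and for which $|\langle\psi_n,\phi\rangle|^2\ge1/(2n+2)$. As in \S2.6, we
obtain a subharmonic solution of $\widetilde P(z,\partial V)=0$ with
$V\le\log(1+|z|^2)$ and equality at $p$. The largest such solution exists as in
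Lemma 2.1, and it has equality on an unbounded set. Therefore
$\mu=\Delta V/4\pi$ has mass one and $\partial V=\hat\mu$.\done

\sect{3. Mother Bodies: Proofs of Theorems 2 and 3}

\noindent
We first show that cutting off $|z|^2-V$ along its zero set creates no mass.

\hd{3.1. Lemma.} \emph{Let $\Omega$ be a bounded open set whose boundary has area
zero. Let $V$ be subharmonic near $\overline\Omega$, with $V\le|z|^2$ there and
equality on $\partial\Omega$. Put $\mu=\frac1{4\pi}\Delta V|_\Omega$. Then, almost
everywhere,}
\begin{equation}\label{u}
U_\sigma-U_\mu=(|z|^2-V)\chi_\Omega .
\end{equation}

\pf Let $u$ be the right side of (\ref{u}). For $p\in\partial\Omega$ and small
$r$, the sub-mean value inequality gives
$\int_{D(p,r)}(|z|^2-V)\le\pi r^4/2$. Let $N_\delta$ be the
$\delta$-neighborhood of $\partial\Omega$. It is covered by
$O(\delta^{-2}|N_\delta|)$ disks of radius $2\delta$ centered on
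$\partial\Omega$. Since $|N_\delta|\to0$, we get $\int_{N_\delta}u=o(\delta^2)$.

Choose $\eta_\delta\in C_0^\infty(\Omega)$ with $0\le\eta_\delta\le1$, equal to $1$
on $\Omega\setminus N_\delta$, and with derivatives of order $k$ of size
$O(\delta^{-k})$. For every test function $\varphi$ in $\C$,
\[
\int u\,\Delta(\eta_\delta\varphi)=4\pi\int\eta_\delta\varphi\,d(\sigma-\mu).
\]
Letting $\delta\to0$ gives $\Delta u=4\pi(\sigma-\mu)$ in $\C$. As $u$ has compact
support, (\ref{u}) follows.\done

\hd{3.2. Proof of Theorem 2.} By Theorem 1, Lemma 3.1 applies, and (\ref{u})
gives (M1). Since $P$ is square-free, the curve has finitely many singular
points. At any other point $p\in\partial\Omega$ we have $P_w(p,\bar p)\ne0$, so
$V$ is harmonic near $p$ by Lemma 1.3. The finite graph of Proposition 1.4
therefore meets $\partial\Omega$ in a finite set, and (M2) follows.

Finally, $\bar\partial\hat\sigma=1$ in $\Omega$, so $g$ is holomorphic there.
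Differentiating (\ref{u}) gives
\begin{equation}\label{mu}
\hat\mu=g+\partial V\quad\text{in }\Omega,
\end{equation}
which is the asserted equation.\done

\hd{3.3. Proof of Theorem 3(b).} Let $S$ be the meromorphic Schwarz function of
the exterior. The functions $z$ and $S$ extend meromorphically to the Schottky
double of the exterior, as in \cite{G0}, so they satisfy an irreducible equation
$P(z,S)=0$. As $P(z,\bar z)$ vanishes on a curve, a constant multiple of $P$ is
real.

Let $R$ be the rational function, with all its poles in the exterior, such that
$S-R$ is holomorphic there and vanishes at infinity. The function equal to $S-R$
outside $\Omega$ and to $\bar z-R$ in $\Omega$ is continuous. It vanishes at
infinity and its $\bar\partial$-derivative is $\chi_\Omega$, so it is
$\hat\sigma$. Thus $g=-R$, and by (\ref{mu})
\[
P(z,\hat\mu+R)=0\quad\text{almost everywhere in }\C .
\]
This equation is irreducible over $\C(z)$. Hence all its roots are continuations
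of the germ at infinity, and (M3) holds.\done

\hd{3.4. Proof of Theorem 3(a).} Let $\Sigma$ be the complex projective curve,
let $\gamma\subset\Sigma$ be the oval, and let $S_1,\dots,S_q$ be the branches of
$w$. We need the following fact. Its bearing on the monodromy of $\hat\sigma$ is
the theme of \cite{HS}.

\medskip
\noindent\emph{Sublemma. The set $\Sigma\setminus\gamma$ is connected.}

\pf Otherwise complex conjugation exchanges its two components, so $\gamma$ is
the whole real locus of a dividing curve. The degree is then an even number $2k$.
Rokhlin's formula \cite{Ro} states that a nonsingular dividing curve of degree
$2k$ with $l$ ovals satisfies $2(\Pi^+-\Pi^-)=l-k^2$, where $\Pi^\pm$ count the
positive and negative nested pairs of ovals. Here $l=1$ and $\Pi^\pm=0$, so
$k=1$. This contradicts the assumption on the degree.\done

\noindent
Let $I$ equal $\hat\sigma$ outside $\overline\Omega$ and $g$ in $\Omega$. Since
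$\hat\sigma$ is continuous, its exterior branch continues across the oval as
$g+S_\gamma$, where $S_\gamma$ is the branch equal to $\bar z$ on the oval.
Consider germs
\[
I+m_1S_1+\dots+m_qS_q,\qquad m\in\mathbf Z^q .
\]
Under continuation along a path, each coefficient is carried along the
corresponding lift of the path to $\Sigma$. It increases by the intersection
number of that lift with $\gamma$, inward crossings being counted positively.

Fix a non-critical base point outside $\overline\Omega$ and join it to the finite
critical values of $z$ by arcs that are otherwise disjoint. Over each arc, two
sheets $i,j$ meet at the critical point and form an edge from $i$ to $j$. Let
$\kappa$ be the intersection number of this edge with $\gamma$. The loop that
follows the arc, circles the critical value and returns acts by
\[
(m_i,m_j)\mapsto(m_j-\kappa,\;m_i+\kappa),
\]
and fixes the other coefficients. The graph $G$ formed by these edges is a
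deformation retract of $\Sigma\setminus z^{-1}(\infty)$. So it is connected, and
its cycles generate $H_1(\Sigma,\mathbf Z)$.

Choose a spanning tree of $G$ and a vector $t\in\mathbf Z^q$ such that
$t_j-t_i=\kappa$ for each edge of the tree. In the coordinates $m-t$, the loops
belonging to the tree act as transpositions, and they generate all permutations.
The loop of any other edge acts as a transposition followed by the translation
by $\kappa'(e_j-e_i)$. Here $\kappa'$ is the intersection number of $\gamma$ with
the cycle that this edge closes in the tree. By the Sublemma some closed curve
meets $\gamma$ exactly once, so the numbers $\kappa'$ have greatest common divisor
one. The monodromy group therefore contains the translations by all integer
vectors whose coordinates have sum zero.

It follows that the continuations of $\hat\sigma$ to the base point are all the
germs with $\sum m_j=0$. Its continuations to a point of $\Omega$ are then all the
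germs with $\sum m_j=1$. In particular each $g+S_j$ is one of them, and (M3)
follows from Theorem 2.\done

\sect{4. Two Curvilinear Triangles: Proof of Theorem 4}

\noindent
{\bf 4.1. The domains.} Write $z=x+iy$. Let $\mathcal T$ be an isosceles triangle
in the upper half-plane, symmetric about the imaginary axis, with its base on the
real axis and base angles larger than $\pi/3$. Let $d_1,d_2$ be the signed
distances to the lines of its left and right sides, positive in $\mathcal T$. The
functions $H_j=|z|^2-2d_j^2$ are harmonic, and $\partial H_j$ is the Schwarz
function of side $j$.

Take a point $b$ on the axis of symmetry inside $\mathcal T$ and a number
$c\ne0$. Put
\[
h(t)=Mt^2+c\sqrt{t-b}+\bar c\sqrt{t-\bar b},
\]
where the two roots are conjugate for real $t$ and $M>0$ is so large that $h''>0$
on $\mathbf R$. For small $\epsilon>0$ the set
\[
\Omega=\{y>\epsilon h(x),\ d_1>0,\ d_2>0\}
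\]
is a convex semi-algebraic domain close to $\mathcal T$.

Let $N$ be a small convex neighborhood of $\overline{\mathcal T}$ whose closure
omits $\bar b$. The Schwarz function of the curved side is given by
$z=t+i\epsilon h(t)$, $S=t-i\epsilon h(t)$. With $t=b+s^2$ we have
$z=b+s^2+O(\epsilon)$. So $s\mapsto z$ is a double covering of $N$ with a single
branch point $b_\epsilon=b+O(\epsilon)$, and $S$ is bounded on it. Split
$S=z-2i\epsilon h(t)$ into its even and odd parts and integrate. The harmonic
function $H$ with $\partial H=S$ that equals $|z|^2$ on the curved side then takes
the form
\[
H=H_0+\epsilon a,\qquad a=\re\bigl(\beta(z)(z-b_\epsilon)^{3/2}\bigr).
\]
Here $H_0=|z|^2-2y^2+O(\epsilon)$ is harmonic and single-valued in $N$, and the
holomorphic function $\beta$ tends uniformly to $-8ic/3$ as $\epsilon\to0$.

The function $a$ is defined up to sign. Its zero set consists of three arcs from
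$b_\epsilon$, which are $C^1$-close to three rays at equal angles. We choose
$\arg c$ so that these rays have directions $\pi/2$, $7\pi/6$, $11\pi/6$, and so
that the branch of $a$ belonging to the curved side is positive between the last
two. We call the arcs upper, left and right. They divide $N$ into a lower, a left
and a right sector. In what follows $b$ is fixed first, and then $\epsilon$ is
taken small.

\hd{4.2. The domain $\Omega_0$.} Let $b=i\tau$ with $\tau$ small, and put
$B=\overline\Omega\cap\{|x|<2\tau,\ y<2\tau\}$. On $B$ we have
$H_0-\epsilon|a|>\max(H_1,H_2)$. The left and right arcs reach the curved side
within $B$. So the three arcs cut $B$ into three parts, each of which meets that
side.

Suppose that $\mu\ge0$ is carried by a compact null set
$K\subset\overline\Omega$ with connected complement, and that
$\hat\mu=\hat\sigma$ outside $\overline\Omega$. Then $u=U_\sigma-U_\mu$ vanishes
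outside $\overline\Omega$. The function $V=|z|^2-u$ is subharmonic in $\Omega$ and
harmonic in $\Omega\setminus K$.

Join a point of $\Omega\setminus K$ to the exterior by a path avoiding $K$ and
the corners, and let $p$ be the first boundary point on the path. Near $p$ the
function $u$ is $C^1$, so $V=|z|^2$ and $\partial V=\bar z$ on the side through
$p$. Hence $V$ agrees near $p$ in $\Omega$ with $H$, $H_1$ or $H_2$. Continuing
back along the path shows that, on $\Omega\setminus K$, the gradient of $V$ is
uniformly bounded and
\begin{equation}\label{sel}
V\in\{H_0+\epsilon|a|,\ H_0-\epsilon|a|,\ H_1,\ H_2\}.
\end{equation}
As $K$ is a null set, $u$ is Lipschitz in $\C$. So (\ref{sel}) holds throughout
$\overline\Omega$, and $V=|z|^2=H$ on the curved side.

By continuity, $V=H_0\pm\epsilon|a|$ on $B$, with a constant sign in each of the
three parts. The values on the curved side force the sign $+$ in the lower part
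and the sign $-$ in the other two. Thus $V=H_0-\epsilon|a|$ on both sides of the
upper arc. This function is not subharmonic, which is a contradiction.\done

\hd{4.3. The domain $\Omega_2$.} The base of $\mathcal T$ is seen from the
incenter under an angle less than $2\pi/3$. Take $b$ slightly below the incenter.
Then the closed base lies in the lower sector. After shrinking $N$, the same is
true of $N\cap\{y<y_0\}$ for some $y_0>0$.

Let $a_L$ equal $|a|$ in the lower and left sectors and $-|a|$ in the right
sector. It is continuous, harmonic off the left arc, and equal to $|a|$ on both
sides of that arc. So it is subharmonic in $N$. Put
\[
V_L=\max(H_0+\epsilon a_L,\,H_1,\,H_2).
\]
For $y<y_0$, the function $|z|^2-H_0-\epsilon a_L=|z|^2-H$ vanishes to second
order on the curved side, and it differs from $2y^2$ by $O(\epsilon)$ in $C^3$.
For $y\ge y_0/2$ it differs from $2y^2$ by $O(\epsilon)$ in the Lipschitz norm.
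Hence it equals $2d_0^2$, where $d_0$ vanishes exactly on $y=\epsilon h(x)$ and
$d_0-y$ has Lipschitz norm $O(\epsilon)$. Therefore
\[
V_L=|z|^2-2\min(d_0^2,d_1^2,d_2^2),
\]
and Lemma 3.1 yields a positive measure $\mu_L$ satisfying (M1).

Let $F_j$ be the part of $\Omega$ where $d_j$ is strictly the smallest of the
three functions. The measure $\mu_L$ is carried by the interfaces between the
$F_j$ and by the part of the left arc in $F_0$. This gives (M2).

For $j=1,2$, each point of $F_j$ is joined to side $j$ within $F_j$ by a segment
perpendicular to that side. The set $F_0$ is a Jordan domain, lying between the
curved side and a Lipschitz graph over it. The left arc starts at
$b_\epsilon\in F_0$. Along it $d_1-d_0$ is strictly decreasing, because the base
angles exceed $\pi/3$, so it leaves $F_0$ exactly once. Thus $F_0$ minus this arc
is connected, and it borders the curved side. It follows that
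$\C\setminus\supp\mu_L$ is connected, and (M3) is then automatic.

Exchanging left and right gives a second mother body $\mu_R$ with the same
property. Near $b_\epsilon$ the functions $V_L$ and $V_R$ differ by $2\epsilon|a|$
in the left sector. Hence $\mu_L\ne\mu_R$ by (\ref{u}). This completes the proof
of Theorem 4.\done

\sect{5. Further Directions and Open Problems}

\noindent
{\bf 5.1. Trees.} In \cite[\S5.1]{BBB} it is conjectured that, for a polynomial
$Q(y)=y+c_2y^2+\dots+c_ky^k$ with simple zeros, the branch $y\sim1/z$ of
$Q(y)=1/z$ is the Cauchy transform of a probability measure on a unique analytic
tree. We do not settle this conjecture. Theorem 4 shows that its analogue for
convex algebraic domains is false, and the mechanism in \S4.3 is a natural source
of possible counterexamples. It is also open which domains in Theorem 3(b) have a
mother body that does not separate the plane.

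\hd{5.2. Other densities.} The proofs in \S2 use that, for the flat and the
spherical metric, the relevant operators and their adjoints are differential
operators. Does Theorem 1 persist when $|z|^2$ is replaced by any strictly
subharmonic polynomial $\Phi(z,\bar z)$, and the branches $S(z)$ by
$\Phi_z(z,S(z))$?

\hd{5.3. Plurisubharmonic configurations.} Let $L\subset\C^n$ be a real algebraic
Lagrangian submanifold. Is there a plurisubharmonic $V\le|z|^2$, with equality on
$L$, such that $(z,\partial V)$ lies almost everywhere on the complexification of
$L$? Such a function would be a global example of the configurations proposed in
\cite[\S5.3]{BBB}.

\hd{5.4. Bodies in space.} Our method relies on holomorphic functions of one
variable. The existence of mother bodies for semi-algebraic solids in
$\mathbf R^3$, which is Zidarov's original setting, remains open.

\end{document}
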